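# Sharp thresholds for weakly asymptotic cylinders of time-dependent Hamiltonians, with an application to celestial mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hamiltonians with an invariant cylinder of quasiperiodic motions, perturbed by a force of order $t^{-2}$. Scarcella proved, with a loss of derivatives, that a sufficiently small perturbation admits a weakly asymptotic cylinder. We find the optimal form of this theorem. If the three blocks of the Hessian are bounded by $\alpha t^{-2}$, $\beta t^{-1}$ and $\mu$, a $C^1$ cylinder exists as soon as $2\beta+2\sqrt{\alpha\mu}\le 1$. It loses no derivative up to an explicit exponent. The threshold, the exponent and the decay rate are all optimal, and the $C^\infty$ and analytic versions of the theorem are false. For Diophantine tori and slowly varying perturbations, however, any polynomial decay suffices.

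In celestial mechanics we replace weak convergence by convergence to a prescribed quasiperiodic motion. This holds for any number of bodies and any non-zero escape velocity, in both the restricted and the full problem, and on a set of positive measure. For Diophantine tori we also treat parabolic escape.

**Keywords:** Hamiltonian systems, time dependence, non-autonomous KAM theory, celestial mechanics.

## 1. Introduction

A planetary system feels a receding comet through a force that fades with time. It is natural to ask which of its quasiperiodic motions survive as limits of perturbed orbits. The abstract version of this question concerns

$$H(q,p,t)=e+\omega\cdot p+a(q,t)+b(q,t)\cdot p+O(|p|^2). \tag{1.1}$$

Exponential decay was treated by Fortunati and Wiggins [FW] and by Canadell and de la Llave [CL]. Scarcella [S1] allowed $\partial_qa=O(t^{-l})$ and $b=O(t^{1-l})$ with $l>2$. Scarcella and Trujillo [ST] have recently treated lower-dimensional tori, again with faster decay than $t^{-2}$.

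To our knowledge, the best result for the critical value $l=2$ is [S2]. There a Nash–Moser theorem gives a family of invariant graphs converging to $\{p=0\}$, called a weakly asymptotic cylinder. The vector field must be at least $C^8$, the perturbation must be small in a high norm, and derivatives are lost. The $C^\infty$ and analytic cases are left open.

Theorem A below needs only a $C^1$ vector field. It replaces the smallness assumption by explicit inequalities, adds uniqueness, and loses no derivative below a critical exponent. Theorem B shows that the threshold, the exponent and the decay rate cannot be improved, and it settles the $C^\infty$ and analytic cases negatively. Theorem C shows that the barrier $t^{-2}$ disappears in the absence of resonances.

The starting point is that, in the variables $s=\log t$ and $P=tp$, the cylinder is normally repelling. The tools are then classical, namely the graph transform and the $C^r$ section theorem [HPS]. Our thresholds have known autonomous relatives:

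- For the damped pendulum, the friction bound of Levi and of Qian, Shen and Zhang was shown to be optimal by Martins [Ma].
- For the discounted Hamilton–Jacobi equation of a mechanical Hamiltonian on a compact manifold, Agrachev [Ag] obtained, under a one-sided curvature bound, the integer regularity that corresponds to ours when $\beta=0$.
- For dissipative twist maps, sharp $C^1$ thresholds, including the case of equality, appear in [HLW, KMW].

Here the time dependence is arbitrary, no convexity or twist is assumed, and the base may be non-compact.

The application in [S2] concerns the planar three-body problem and a prescribed body with large escape velocity. The orbits obtained there approach an invariant cylinder, but need not approach any one quasiperiodic solution. Their initial data form an open part of a six-dimensional submanifold of the twelve-dimensional phase space. Theorem D gives true asymptotic solutions, for any non-zero escape velocity and on a set of positive measure. It also allows the escaping body to feel the planets.

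As in long-range scattering theory [FKM], the idea is to put the slowly decaying part of the interaction into the comparison dynamics. Parabolic escape from planar KAM tori was established by Baldomá, Fontich and Martín for one and for two escaping bodies [BFM1, BFM2]. We obtain such orbits for any number of clusters and in any dimension.

Section 2 states the results and Section 3 contains two lemmas. Sections 4 to 7 prove Theorems A to D.

## 2. Statement of the main results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $M=\mathbb T^n\times\mathbb R^m$, $d=n+m$, and $J=[t_0,\infty)$ with $t_0\ge1$. Put $\bar\omega=(\omega,0)\in\mathbb R^d$ and $\varphi_0(q)=(q,0)$. We use Euclidean norms and the associated operator norms, and we write $f^t=f(\cdot,t)$.

As in [S2], $\mathcal S_{\sigma,l}$ is the space of functions with
$$|f|_{\sigma,l}=\sup_{t\in J}t^l|f^t|_{C^\sigma}<\infty$$
whose space derivatives up to order $[\sigma]$ are jointly continuous. A vector $\omega$ is Diophantine if $|k\cdot\omega|\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all integer vectors $k\neq0$.

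**Definition 2.1** ([S2]). Let $\sigma\ge1$. A *$C^\sigma$-weakly asymptotic cylinder* for $H$ is a family of $C^\sigma$ embeddings $\varphi^t:M\to M\times\mathbb R^d$, defined for large $t$ and $C^1$ in $(q,t)$, such that for some vector field $\Gamma$
$$X_H^t\circ\varphi^t=\partial_q\varphi^t\,(\bar\omega+\Gamma^t)+\partial_t\varphi^t,\qquad |\varphi^t-\varphi_0|_{C^\sigma}+|\Gamma^t|_{C^\sigma}\to0 .$$
It is *Lagrangian* if every $\varphi^t(M)$ is Lagrangian.

### 2.1 The abstract theorem

Fix $R,\alpha,\mu>0$ and $\beta\ge0$. Let $H$ be defined near
$$D=\{(q,p,t)\in M\times\mathbb R^d\times J:\ |p|\le R/t\},$$
with continuous derivatives in $(q,p)$ up to order two. Put
$$K(q,P,s)=t^2H(q,P/t,t),\qquad t=e^s .$$
We consider the following hypotheses.

- **(H1)** $|\partial_qH|\le Rt^{-2}$ on $D$. Moreover $\partial_pH(q,0,t)-\bar\omega$ is bounded and tends to $0$ uniformly in $q$.
- **(H2)** On $D$ we have $|\partial_q^2H|\le\alpha t^{-2}$, $|\partial_q\partial_pH|\le\beta t^{-1}$ and $|\partial_p^2H|\le\mu$.
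- **(H3$_\sigma$)** The Hessian of $K$ in $(q,P)$ is bounded in $C^{\sigma-1}(M\times\{|P|\le R\})$ uniformly in $s$. Its derivatives up to order $[\sigma]-1$ are jointly continuous.

The threshold condition is
$$2\beta+2\sqrt{\alpha\mu}\le1. \tag{2.1}$$
When it holds, we set
$$\gamma=\frac{1-\sqrt{(1-2\beta)^2-4\alpha\mu}}2\in\Big(0,\frac12\Big],\qquad \lambda=\frac{\gamma-\beta}{\mu},\qquad \sigma_*=\frac1\gamma-1 .$$

**Theorem A.** *Assume (H1), (H2) and (2.1).*

1. *There is $v\in\mathcal S_{1,1}$ such that $\varphi^t(q)=(q,v^t(q))$, $t\in J$, is a Lagrangian $C^1$-weakly asymptotic cylinder. It satisfies $|v|\le R/t$, $|\partial_qv|\le\lambda/t$ and $|\partial_q\Gamma|\le\gamma/t$.*
2. *A forward orbit remains in $D$ for all time if and only if it starts on this cylinder.*
3. *If (H3$_\sigma$) holds and $1\le\sigma<\sigma_*$, then $v\in\mathcal S_{\sigma,1}$ and $\partial_q\Gamma\in\mathcal S_{\sigma-1,1}$. If (H3$_\sigma$) holds with $\sigma>\sigma_*$ and $\sigma_*\notin\mathbb N$, the same is true with $\sigma_*$ in place of $\sigma$.*

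In the setting of [S2] this gives the following.

**Corollary 2.2.** *Let $\sigma\ge1$. Let $H$ have the form (1.1) on $M\times B\times J$, where $B$ is a ball centred at $0$, with $\partial_qa\in\mathcal S_{\sigma,2}$, $b\in\mathcal S_{\sigma+1,1}$ and $\partial_p^2H\in\mathcal S_{\sigma+1,0}$. There is $c=c(d)>0$ with the following property. If $|b|_{2,1}\le c/(\sigma+1)$, and if $|\partial_qa|_{1,2}$ is small in terms of $\sigma$, $d$, $B$ and $|\partial_p^2H|_{2,0}$, then $H$ has a Lagrangian weakly asymptotic cylinder with $v,\Gamma\in\mathcal S_{\sigma,1}$.*

Thus $v$ is as regular as $\partial_qa$, and only two derivatives of the perturbation need to be small.

**Theorem B.** *Let $n\ge1$, and let $m$ and $\omega$ be arbitrary.*

1. *If (2.1) fails, there is a smooth $H$ satisfying (H1) for some $R$, (H2), and every (H3$_\sigma$), which has no $C^1$-weakly asymptotic cylinder.*
2. *If (2.1) holds and $\sigma>\sigma_*$, there is such an $H$ with no $C^\sigma$-weakly asymptotic cylinder.*
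3. *There are trigonometric polynomials $V$, arbitrarily small on any given complex strip, such that $\bar\omega\cdot p+\frac12p_1^2+t^{-2}V(q_1-\omega_1t)$ has no weakly asymptotic cylinder of class $C^\infty$.*
4. *If $f$ is continuous and $\liminf t^2f(t)>1/4$, then $\bar\omega\cdot p+\frac12p_1^2-f(t)\cos(q_1-\omega_1t)$ has no $C^1$-weakly asymptotic cylinder. This includes $f=\varepsilon t^{-l}$ for all $\varepsilon>0$ and $l<2$.*

We do not decide the borderline regularity $C^{\sigma_*}$ when $\sigma_*\ge2$ is an integer, or when only (H3$_{\sigma_*}$) is assumed.

The examples in item 4 are resonant: either $\omega_1=0$, or the perturbation oscillates with the unperturbed flow. Without such resonances the situation is different.

**Theorem C.** *Let $m=0$, let $\omega$ be Diophantine, and let $l>0$. Let $H=H_0(q,p)+f(q,p,t)$ be smooth on $\mathbb T^n\times\bar B\times J$, with $H_0=e+\omega\cdot p+O(|p|^2)$ and*
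$$|\partial_{(q,p)}^i\partial_t^jf|\le C_{ij}\,t^{-l-j}\qquad\text{for all }i,j.$$
*Then, for large $t$, there is a family of Lagrangian graphs which is a $C^\sigma$-weakly asymptotic cylinder for every $\sigma$. Moreover, there is $\Omega(t)=\omega+O(t^{-l})$ such that $q(t)-\int^t\Omega$ converges along each of its orbits.*

### 2.2 Clusters of celestial bodies

Consider finitely many bodies in a Euclidean space, under Newtonian attraction, divided into clusters. We also allow finitely many additional bodies with prescribed continuous motions. Let $H_j$ be the Hamiltonian of the isolated $j$-th cluster, reduced by translations.

A collision-free invariant torus of $H_j$ is *admissible* if it is given by $\{r_j=0,\ y_j=0\}$ in smooth symplectic coordinates $(\theta_j,r_j,y_j)\in\mathbb T^{n_j}\times\mathbb R^{n_j}\times\mathbb R^{2l_j}$, in which
$$H_j=e_j+\omega_j\cdot r_j+O(|r_j|^2)\quad\text{is independent of }y_j .$$
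For a one-body cluster the torus is a point.

By Weinstein's neighbourhood theorem, every smooth invariant Lagrangian torus with linear flow is admissible, with $l_j=0$. This covers the planar tori of Féjoz [Fe] used in [S2]. The spatial planetary tori of Chierchia and Pinzari [CP] are admissible with $l_j=1$, where $y_j$ is the cyclic pair of their partial reduction. Both families fill sets of positive measure.

Let $\xi$ collect the centres of mass of the clusters, and let $\mathsf M$ be the matrix of their total masses. Let $U(\xi,t)$ be the potential energy obtained by concentrating each cluster at its centre. Fix a solution of the *point-mass problem*
$$\mathsf M\ddot X=-\partial_\xi U(X,t).$$
A *separation* $z(t)$ is the difference between two centres, or between a centre and a prescribed body. Let $\varrho(t)$ be the smallest length of a separation.

A *decoupled solution* $Z^0(t)$ is a curve in phase space along which the centres follow $X$ and each cluster moves, as if isolated, on an admissible torus.

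**Theorem D.** *Let $Z^0$ be a decoupled solution.*

1. *Assume that $\varrho\to\infty$ and $h(t)=\int_t^\infty\tau\varrho(\tau)^{-3}d\tau<\infty$. Then the full system has a solution $Z$, defined for large $t$, with $|Z(t)-Z^0(t)|=O(h(t))$.*
2. *Assume instead that each $\omega_j$ is Diophantine, that $\varrho\ge ct^{2/3}$ for some $c>0$, that every separation is $C^1$ with $|\dot z|\le C|z|/t$, and that $t^2\partial_\xi^2U(X(t),t)$ converges. Then for every $\kappa<2/3$ there is a solution with $|Z(t)-Z^0(t)|=O(t^{-\kappa})$.*
3. *Let $\mathcal K$ be a measurable union of products of admissible tori. Let $\mathcal X$ be a measurable set of initial data of the point-mass problem that satisfy the assumption of item 1. If both have positive measure then, at some time, the initial data of solutions asymptotic to decoupled solutions issued from $\mathcal K\times\mathcal X$ contain a compact set of positive measure.*

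Item 1 applies to every hyperbolic $X$, with error $O(1/t)$. The assumptions on $X$ in item 2 hold if each separation satisfies $z=t^\nu(z_*+o(1))$ and $\dot z=O(t^{\nu-1})$, with $z_*\ne0$ and $\nu\in\{2/3,1\}$. The homothetic parabolic motions of any central configuration are examples. See [WY] for the convergence of the shape of general parabolic subsystems, which we do not use.

**Corollary 2.3.** *Consider one cluster and one prescribed body $c(t)$ with $\liminf|c(t)|/t>0$. For every quasiperiodic motion on an admissible torus, there is a solution whose relative motion converges to it at rate $O(1/t)$ and whose centre of mass is $O(\log t)$. If admissible tori fill a set of positive measure, so do the initial data with asymptotically quasiperiodic relative motion.*

## 3. Functional setting

In Sections 3 to 5, a prime denotes $d/ds$ and subscripts denote partial derivatives. In the variables $s=\log t$ and $P=tp$, Hamilton's equations become
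$$q'=K_P,\qquad P'=P-K_q. \tag{3.1}$$
On $\{|P|\le R\}$, hypotheses (H1) and (H2) give
$$|K_q|\le R,\qquad |K_{qq}|\le\alpha,\qquad |K_{qP}|\le\beta,\qquad |K_{PP}|\le\mu .$$
The number $\lambda>0$ is the smaller root of
$$\mu\lambda^2-(1-2\beta)\lambda+\alpha=0, \tag{3.2}$$
and $\gamma=\beta+\mu\lambda$.

### 3.1 The Riccati equation

A plane $\delta P=S\,\delta q$ carried by the linearized flow satisfies
$$S'=S+N(S),\qquad N(S)=-K_{qq}-K_{qP}S-SK_{Pq}-SK_{PP}S. \tag{3.3}$$
Let $\Lambda(u)$ solve $d\Lambda/du=\alpha-(1-2\beta)\Lambda+\mu\Lambda^2$ with $\Lambda(0)=0$. By (3.2), $\Lambda$ increases to $\lambda$, also when (2.1) is an equality.

**Lemma 3.1.** *Consider an orbit of (3.1) with $|P|\le R$ on $[s_1,L]$. The solution $\Sigma$ of (3.3) with $\Sigma(L)=0$ exists on $[s_1,L]$, is symmetric, and satisfies $|\Sigma(s)|\le\Lambda(L-s)$. Any solution with $|S|\le\lambda$ on $[s_1,L]$ satisfies*
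$$|S(s)-\Sigma(s)|\le\lambda-\Lambda(L-s).$$

*Proof.* Use $u=L-s$ as time. The upper right derivative of $|\Sigma|$ is at most $-|\Sigma|+\alpha+2\beta|\Sigma|+\mu|\Sigma|^2$. Scalar comparison gives the first bound, and hence existence. Symmetry follows from uniqueness, since (3.3) is invariant under transposition.

Next,
$$|N(S)-N(\Sigma)|\le\big(2\beta+\mu(|S|+|\Sigma|)\big)|S-\Sigma|.$$
So $y=|S-\Sigma|$ is a subsolution of $dy/du=(-1+2\beta+\mu(\lambda+\Lambda))y$, with $y(0)\le\lambda$. By (3.2), $\lambda-\Lambda$ solves this linear equation with initial value $\lambda$. ∎

### 3.2 Regularity of invariant sections

The next lemma is a non-autonomous form of the $C^r$ section theorem of [HPS].

Let $F(q,s)$ be a vector field on $M$ such that $F$ and $F_q$ are continuous and $|F_q|\le\gamma$. Let $\psi_s^\tau$ be its flow. Let $Z(q,s)$ be a continuous function with values in a closed ball of a finite-dimensional normed space. Assume that, along the orbits of $F$,
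$$Z'=Z+N(q,Z,s).$$
Assume also that, for $Z$ in the ball, $N$ and $N_Z$ are bounded and continuous, with $|N_Z|\le a<1$.

**Lemma 3.2.**

1. *If $N$ is uniformly $\theta$-Hölder in $q$, where $0<\theta\le1$ and $\theta\ne(1-a)/\gamma$, then $Z$ is uniformly Hölder in $q$ with exponent $\min\{\theta,(1-a)/\gamma\}$.*
2. *If $N_q$ is bounded and continuous and $a+\gamma<1$, then $W=Z_q$ exists and is bounded and continuous. Along orbits it satisfies*
$$W'=W+N_ZW-WF_q+N_q. \tag{3.4}$$

*Proof.* Take the orbits through $q$ and $q+h$ at time $s$, with $|h|\le1$. At time $\tau\ge s$ their distance is at most $|h|e^{\gamma(\tau-s)}$. The difference $\Delta$ of the values of $Z$ along them satisfies
$$\Delta'=(1+A_h)\Delta+B_h .$$
Here $A_h$ is an average of $N_Z$, and $B_h$ is the increment of $N$ in $q$ at fixed $Z$. The propagator $\mathcal U_h$ of the homogeneous equation satisfies $|\mathcal U_h(s,\tau)|\le e^{-(1-a)(\tau-s)}$ for $\tau\ge s$. Since $\Delta$ is bounded,
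$$\Delta(s)=-\int_s^\infty\mathcal U_h(s,\tau)B_h(\tau)\,d\tau. \tag{3.5}$$

In case 1 this gives
$$|\Delta(s)|\le C\int_0^\infty e^{-(1-a)u}\min\{1,|h|e^{\gamma u}\}^\theta du .$$
Splitting the integral where $|h|e^{\gamma u}=1$ yields the claim.

In case 2 the integrand of (3.5) is bounded by $C|h|e^{-(1-a-\gamma)(\tau-s)}$. Dominated convergence shows that $Z$ is differentiable in $q$, with
$$Z_q(q,s)=-\int_s^\infty\mathcal U_0(s,\tau)\,N_q\,\partial_q\psi_s^\tau(q)\,d\tau .$$
This expression is bounded and continuous. Differentiating it along an orbit gives (3.4). ∎

## 4. Proof of Theorem A

We transport the zero section backwards from a time $T$ and let $T\to\infty$. Lemma 3.1 gives convergence in $C^1$, and Lemma 3.2 gives the higher derivatives. We lift everything to $\mathbb R^d$ and put $s_0=\log t_0$.

### 4.1 Finite horizon

Consider the orbit of (3.1) that passes through $(q_T,0)$ at time $T$. Since $|K_q|\le R$, it satisfies $|P(s)|\le R(1-e^{s-T})$ for $s\le T$. Since $K_P$ is bounded on bounded time intervals, the orbit is defined on $[s_0,T]$.

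Let $\Sigma$ be given by Lemma 3.1 with $L=T$, and solve
$$Y'=(K_{Pq}+K_{PP}\Sigma)Y,\qquad Y(T)=I .$$
Then $(Y,\Sigma Y)$ solves the variational equation, so it is the derivative of $(q(s),P(s))$ with respect to $q_T$. The matrix $K_{Pq}+K_{PP}\Sigma$ has norm at most $\gamma$, and hence $|Y(s)^{-1}|\le e^{\gamma(T-s)}$. By Hadamard's global inverse function theorem, $q_T\mapsto q(s)$ is a diffeomorphism. It commutes with the deck translations.

These orbits therefore fill the graph of a $C^1$ function $w^T(q,s)$ on $M\times[s_0,T]$. It satisfies $|w^T|\le R$, the matrix $w^T_q$ is symmetric with $|w_q^T|\le\lambda$, and $w^T$ solves
$$w_s+w_qK_P(q,w,s)=w-K_q(q,w,s). \tag{4.1}$$

### 4.2 Existence and uniqueness

Let $(q,P)$ be any orbit with $|P|\le R$ on $[s,T]$, and put $z=P-w^T(q,\cdot)$. By (4.1),
$$z'=z-\big[K_q(q,P)-K_q(q,w^T)\big]-w_q^T\big[K_P(q,P)-K_P(q,w^T)\big].$$
The last two terms together have norm at most $(\beta+\lambda\mu)|z|=\gamma|z|$. Since $|z(T)|\le R$, we obtain
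$$|P(s)-w^T(q(s),s)|\le Re^{-(1-\gamma)(T-s)}. \tag{4.2}$$
Apply this to the orbits on the graph of $w^{T'}$, for $T'>T$. It follows that $w^T$ converges locally uniformly to a function $w$. It also follows that every orbit that stays in $\{|P|\le R\}$ lies on the graph of $w$.

We now show that the derivatives converge. Fix $L$, and let $\mathcal D_L$ be the closed set of points $(q,P,s)$, $s\le L$, whose orbits stay in $\{|P|\le R\}$ up to time $L$. Let $\Sigma_L(q,P,s)$ be the value at time $s$ of the solution of (3.3) along that orbit which vanishes at time $L$. This is a continuous function on $\mathcal D_L$. For $T,T'\ge L$, Lemma 3.1 gives
$$|w_q^T-w_q^{T'}|\le2\big(\lambda-\Lambda(L-s)\big)+\big|\Sigma_L(q,w^T,s)-\Sigma_L(q,w^{T'},s)\big| .$$
Let $T,T'\to\infty$, and then let $L\to\infty$. We see that $w_q^T$ converges locally uniformly, and by (4.1) so does $w_s^T$.

Hence $w$ is a $C^1$ solution of (4.1), with $|w|\le R$, $w_q$ symmetric and $|w_q|\le\lambda$. The field $F=K_P(q,w,s)$ satisfies $|F_q|\le\gamma$, so it is complete and the graph of $w$ is invariant. Put
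$$v(q,t)=t^{-1}w(q,\log t),\qquad \Gamma=\partial_pH(q,v,t)-\bar\omega .$$
Equation (4.1) is the invariance equation of Definition 2.1. We have $\partial_q\Gamma=F_q/t$, and $\Gamma\to0$ uniformly by (H1) and (H2). The symmetry of $w_q$ says that the graphs are Lagrangian. This proves items 1 and 2.

### 4.3 Regularity

Along the orbits of $F$, the matrix $Z_1=w_q$ solves (3.3), with coefficients evaluated on the graph. On the ball $\{|S|\le\lambda\}$ we have $|N_S|\le2\beta+2\mu\lambda=2\gamma$.

Suppose that $Z_k=\partial_q^kw$ is bounded and continuous, and that it solves $Z_k'=Z_k+N_k(q,Z_k,s)$ with the following two properties.

- $|\partial_ZN_k|\le(k+1)\gamma$ on a ball containing the values of $Z_k$.
- $N_k$ is a polynomial in $Z_k$, in the $\partial_q^jw$ with $1\le j<k$, and in the derivatives of $K$ of orders $2,\dots,k+1$ on the graph.

We have just checked this for $k=1$. If $k+1\le\sigma$ and $(k+2)\gamma<1$, then Lemma 3.2(2) applies. By (3.4), the same statement then holds for $k+1$.

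Let $\sigma<\sigma_*$, that is, $(\sigma+1)\gamma<1$. The induction reaches $k=[\sigma]$. If $\theta=\sigma-k>0$, then $N_k$ is $\theta$-Hölder in $q$. With $a=(k+1)\gamma$ we have
$$(1-a)/\gamma=\sigma_*-k>\theta .$$
So $Z_k$ is $\theta$-Hölder by Lemma 3.2(1).

If $\sigma>\sigma_*\notin\mathbb N$, the induction reaches $k=[\sigma_*]$. We apply Lemma 3.2(1) with $\theta=\min\{1,\sigma-k\}>\sigma_*-k$, and obtain the exponent $\sigma_*-k$.

In both cases the claim on $\Gamma$ follows from $F_q=K_{Pq}+K_{PP}w_q$. ∎

**Proof of Corollary 2.2.** Let $\varepsilon,\Upsilon>0$ be upper bounds for $|\partial_qa|_{1,2}$ and $|\partial_p^2H|_{2,0}$, and let $\delta=|b|_{2,1}$. Taylor's formula in $p$ gives (H3$_\sigma$). It also gives, on $D$ and with $C=C(d)$,
$$t^2|\partial_qH|,\ t^2|\partial_q^2H|\le C(\varepsilon+\delta R+\Upsilon R^2),\qquad t|\partial_q\partial_pH|\le C(\delta+\Upsilon R),\qquad |\partial_p^2H|\le C\Upsilon .$$
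Take $c=1/(2C)$ and $R=4C\varepsilon$. For small $\varepsilon$, (H1) and (H2) hold with $\alpha=R$, $\beta=C(\delta+\Upsilon R)$ and $\mu=C\Upsilon$. As $\varepsilon\to0$ we have $\gamma\to C\delta\le1/(2\sigma+2)$, uniformly in $\delta$. So Theorem A applies with $\sigma<\sigma_*$. Finally, $\Gamma=b+O(|v|)=O(1/t)$. ∎

**Remark 4.1.** Individual orbits survive beyond the threshold. Assume only (H1) and (H2). The map $q_T\mapsto q(s)$ of Section 4.1 is continuous and at bounded distance from the identity, so it is onto by Brouwer's theorem. Letting $T\to\infty$ and using compactness, we find above every $(q,t)\in M\times J$ a point whose forward orbit stays in $D$.

## 5. Proof of Theorem B

All the examples have the form
$$H=\bar\omega\cdot p+G(x,p_1,t),\qquad x=q_1-\omega_1t,\qquad G=\tfrac\mu2p_1^2+\tilde b(x,t)p_1+\tilde a(x,t),$$
with $\tilde b$ odd and $\tilde a$ even in $x\in\mathbb T$. The flow of $G$ is complete. We first show that any cylinder inherits the symmetries of $G$.

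### 5.1 Rigidity

**Lemma 5.1.** *For large $t$, any $C^\sigma$-weakly asymptotic cylinder of $H$ has image $\{p=(y^t(x),0,\dots,0)\}$, where $y^t$ is an odd $C^\sigma$ function that does not depend on the cylinder. If $G=t^{-2}K(x,tp_1)$ with $K$ independent of time, then $y^t=w/t$, and the graph of $w$ is invariant under (3.1).*

*Proof.* For large $t$ the image of $\varphi^t$ is a $C^\sigma$ graph, and the flow maps these graphs onto each other. The momenta $p_j$, $j\ge2$, are constant along orbits and tend to zero, so they vanish. Fixing the conserved quantities $q_j-\bar\omega_jt$, $j\ge2$, we obtain a family of graphs $y^t$ over $\mathbb T$. It is invariant under $G$ and tends to zero uniformly.

Two such families coincide. Indeed, the area $\int_{\mathbb T}|y_1^t-y_2^t|\,dx$ between them is preserved by the flow and tends to zero.

Since $-y^t(-x)$ is another such family, $y^t$ is odd. In the last case of the statement, $c\,y^{ct}$ is also such a family for every $c>0$. Hence $ty^t$ does not depend on $t$. ∎

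### 5.2 The threshold and the exponent

Let $\beta<1/2$. Choose a smooth odd periodic function $b$ with $b(x)=\beta x$ on $[-1,1]$ and $|b_x|\le\beta$. Choose a smooth odd function $\phi$, supported in $[-1,1]$, with $\phi(x)=x$ near $0$ and $|\phi_x|\le1$. For $0<\epsilon<1$, define an even periodic function $V$ by $V_x=\alpha\epsilon\,\phi(x/\epsilon)$ on $[-\pi,\pi]$. Put
$$K=\tfrac\mu2P^2+b(x)P+V(x),\qquad R=\frac{\alpha\epsilon}{1-\beta}.$$
For $|P|\le R$ we have $|K_x|\le\beta R+\alpha\epsilon=R$. At each point at least one of $b_{xx}$ and $V_{xx}$ vanishes, so $|K_{xx}|\le\alpha$ if $\epsilon$ is small. Thus (H1), (H2) and every (H3$_\sigma$) hold.

Near the origin, (3.1) is linear with matrix
$$\begin{pmatrix}\beta&\mu\\-\alpha&1-\beta\end{pmatrix}.$$
The slopes of its real eigenlines are the real roots of (3.2).

*Item 1.* If (2.1) fails, we may decrease $\beta$ so that $\beta<1/2$ and (2.1) still fails. Then (3.2) has no real root. If a $C^1$ cylinder existed, Lemma 5.1 would give an invariant $C^1$ graph through the origin. Its tangent there would be an eigenline, which is impossible.

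*Item 2.* Decreasing $\alpha$ slightly, we may assume that $1<\sigma_*<\sigma$ and $\sigma_*\notin\mathbb N$. Then (3.2) has roots $\lambda<\lambda_+$, and the corresponding eigenvalues are $\gamma$ and $1-\gamma$.

Suppose that a $C^\sigma$ cylinder exists. By Lemma 5.1 it agrees with that of Theorem A for large $t$. So $w\in C^\sigma$ and $|w_x|\le\lambda$, and therefore $w_x(0)=\lambda$.

Near the origin, the coordinates $\tilde x=\lambda_+x-P$ and $z=P-\lambda x$ satisfy $\tilde x'=\gamma\tilde x$ and $z'=(1-\gamma)z$. By invariance, the graph is given by $z=c\,\tilde x^{\sigma_*}$ for small $\tilde x>0$. Since it is $C^\sigma$, we must have $c=0$. Hence $w_x=\lambda$ on some interval $[0,x_0]$.

Along an orbit on the graph, the slope $S=w_x\in[-\lambda,\lambda]$ satisfies
$$(\lambda-S)'=K_{xx}+2b_xS+\mu S^2-S\le\alpha+2\beta|S|+\mu S^2-S\le C(\lambda-S).$$
The last inequality holds because the preceding expression is Lipschitz in $S$ and vanishes at $S=\lambda$. By Gronwall's lemma, $S\equiv\lambda$ along the forward orbits of $[0,x_0]$. Equality then holds throughout, which forces $b_x=\beta$ on these orbits.

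So the vector field $x'=\mu w+b$ has derivative $\gamma$ on all forward images of $[0,x_0]$. These images are the intervals $[0,e^{\gamma s}x_0]$. It follows that $w_x=\lambda>0$ on $[0,\infty)$, which contradicts periodicity.

### 5.3 Analytic examples and slower decay

*Item 3.* Let $k\ge3$ be odd, and put
$$V=\frac{k}{(k+1)^2}(1-\cos x)+\eta\,(1-\cos x)^{(k+1)/2}.$$
For small $\eta$ we have $|V_{xx}|\le1/4$. Theorem A applies with $(\alpha,\beta,\mu)=(1/4,0,1)$ and $R=\sup|V_x|$, so $|w_x|\le1/2$.

Suppose that $w$ is smooth. Let $w_j$ and $g_j$ be the Taylor coefficients at $0$ of $w$ and $V_x$. The invariance equation is $ww_x=w-V_x$. At first order it gives $w_1\in\{\frac1{k+1},\frac k{k+1}\}$, and so $w_1=\frac1{k+1}$. At order $j\ge2$ it gives
$$\Big(\frac{j+1}{k+1}-1\Big)w_j=-g_j-\frac{j+1}2\sum_{i=2}^{j-1}w_iw_{j+1-i}.$$
This determines $w_2,\dots,w_{k-1}$ independently of $\eta$. For $j=k$ the left side vanishes, while $g_k$ is an affine function of $\eta$ with slope $(k+1)2^{-(k+1)/2}\neq0$. So $w$ is smooth for at most one small value of $\eta$. Choosing first $k$ large and then $\eta$ small proves the claim.

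*Item 4.* By Lemma 5.1, a $C^1$ cylinder would give invariant $C^1$ graphs containing the orbit $x=p_1=0$. A non-zero tangent vector to these graphs, carried along this orbit, has a first component $u$ that never vanishes for large $t$. It solves $\ddot u+f(t)u=0$.

Choose $c$ with $1/4<c<\liminf t^2f$. The equation $\ddot u+ct^{-2}u=0$ has the oscillating solution $t^{1/2}\cos\big(\sqrt{c-1/4}\,\log t\big)$. By Sturm's comparison theorem, $u$ has arbitrarily large zeros. This is a contradiction. ∎

## 6. Proof of Theorem C

Two averaging procedures bring $H$ within the scope of Theorem A.

Let $\mathcal O^\nu$ be the class of smooth functions $g(q,t)$, defined for large $t$, with $|\partial_q^i\partial_t^jg|\le C_{ij}t^{-\nu-j}$ for all $i,j$. Let $\langle g\rangle$ denote the average over $\mathbb T^n$, and put $l'=\min\{l,1\}$. Since $\omega$ is Diophantine, Fourier series solve $\partial_q\chi\,\omega=g-\langle g\rangle$ with $\chi\in\mathcal O^\nu$ whenever $g-\langle g\rangle\in\mathcal O^\nu$.

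*The term independent of $p$.* For $u\in\mathcal O^l$, put $E(u)=\partial_tu+H(q,\partial_qu,t)$. Suppose that $E(u)-\langle E(u)\rangle\in\mathcal O^\nu$ with $\nu\ge l$. This holds for $u=0$ with $\nu=l$. Let $\chi$ be the solution above for $g=E(u)$. Then
$$E(u-\chi)=\langle E(u)\rangle-\partial_t\chi-\int_0^1\big(\partial_pH(q,\partial_qu-\tau\partial_q\chi,t)-\omega\big)d\tau\cdot\partial_q\chi .$$
The last two terms belong to $\mathcal O^{\nu+l'}$. After finitely many steps we have $\nu\ge3$. The symplectic substitution $p\mapsto p+\partial_qu$ then turns the Hamiltonian into
$$E(u)+(\omega+g(q,t))\cdot p+O(|p|^2),\qquad g\in\mathcal O^l .$$

*The term linear in $p$.* In the coordinate $q+\psi(q,t)$, with $\psi\in\mathcal O^l$, the field $\omega+g$ becomes $\omega+Y(\psi)$, where
$$Y(\psi)=g+\partial_t\psi+\partial_q\psi\,(\omega+g).$$
We have $Y(\psi-\chi)=Y(\psi)-\partial_q\chi\,\omega-\partial_t\chi-\partial_q\chi\,g$. So the same iteration gives $\psi$ with $Y(\psi)-\langle Y(\psi)\rangle\in\mathcal O^2$. Put $\Omega=\omega+\langle Y(\psi)\rangle$. The cotangent lift of this change of coordinates leads to
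$$\tilde H=e(t)+a(q,t)+(\Omega(t)+b(q,t))\cdot p+O(|p|^2),$$
where $t^3a$, $t^2b$ and $\partial_p^2\tilde H$ have bounded derivatives of all orders in $(q,p)$.

*Conclusion.* For $t\ge t_1$ and $|p|\le R/t$, with $R\le1$, we have
$$t^2|\partial_q\tilde H|,\ t^2|\partial_q^2\tilde H|\le C(t_1^{-1}+R^2),\qquad t|\partial_q\partial_p\tilde H|\le C(t_1^{-1}+R).$$
For every large $t_1$, Theorem A therefore applies on $[t_1,\infty)$, with $R=2C/t_1$, with $\alpha,\beta=O(1/t_1)$, and with $\mu$ fixed. By its item 2, the graphs obtained for different $t_1$ agree at common times. This has two consequences.

First, $|v^{t}|\le2Ct^{-2}$. Hence $\dot q=\Omega(t)+O(t^{-2})$ on the graphs, and $q-\int^t\Omega$ converges.

Second, $\sigma_*\to\infty$ as $t_1\to\infty$. So for each $\sigma$ we have $|v^t|_{C^\sigma}=O(1/t)$ for large $t$. The earlier graphs are $C^1$ graphs and are images of the later ones under a smooth flow, so they are smooth.

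Both changes of coordinates preserve Lagrangian graphs and tend to the identity with all derivatives. Undoing them proves the theorem. ∎

## 7. Proof of Theorem D

We separate the point-mass interaction from the tidal terms, which have size $\varrho^{-3}$. In item 1 these terms are twice integrable in time, and a contraction argument suffices. In item 2 they have the critical size $t^{-2}$, and we first perform one averaging step.

### 7.1 Splitting

Collect the coordinates of all the tori into $(\theta,r,y)$ and their frequencies into $\omega$. Let $\eta$ be the momentum conjugate to $\xi$. The Hamiltonian is
$$H=H_0(\theta,r)+\tfrac12\eta\cdot\mathsf M^{-1}\eta+U(\xi,t)+W(\theta,r,y,\xi,t),\qquad H_0=e+\omega\cdot r+O(|r|^2).$$
The decoupled solutions are solutions of $H-W$.

Let $u_a$ be the position of body $a$ relative to its centre, so that $\sum m_au_a=0$ in each cluster. Expand the interaction $-\sum m_am_b|z+u_a-u_b|^{-1}$ of two clusters in powers of $u_a-u_b$. A prescribed body counts here as a cluster with $u_b=0$. The term of order zero belongs to $U$. The first-order term vanishes, and so do the mixed second-order terms.

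Hence $W=W_2+W_3$. Each summand of $W_2$ is linear in the Hessian of $1/|z|$ and depends on the internal variables of only one cluster.

Fix $\delta\le1$ so that the charts are defined for $|r|,|y|\le2\delta$. If $|\xi-X(t)|\le\delta$ and $\varrho$ is large, Taylor's formula gives
$$\partial_\xi^kW_2=O(\varrho^{-3-k}),\qquad \partial_\xi^kW_3=O(\varrho^{-4-k}),\qquad \partial_\xi^2U=O(\varrho^{-3}),\qquad \partial_\xi^3U=O(\varrho^{-4}). \tag{7.1}$$
The same bounds hold after differentiation in $(\theta,r,y)$.

### 7.2 Proof of item 1

Let $\theta_0+\omega t$ be the angles of $Z^0$. Put
$$Q=(\theta-\theta_0-\omega t,\ y,\ \xi-X),\qquad P=(r,\ \eta-\mathsf M\dot X),\qquad \epsilon=\varrho^{-3}.$$
The equations of motion take the form $\dot Q=F$, $\dot P=G$. By (7.1), for $|Q|,|P|\le\delta$,
$$|F|+|\partial_QF|+|\partial_PG|\le C(|P|+\epsilon),\qquad |G|+|\partial_QG|\le C(|P|^2+\epsilon),\qquad |\partial_PF|\le C .$$
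Put $g(t)=\int_t^\infty\epsilon$. Then $g\le h$ and $\int_t^\infty(g+\epsilon)\le h(t)$.

For $t_1\le T\le\infty$, consider the operator
$$(Q,P)\mapsto(Q^+,P^+)=\Big(-\int_t^TF\,d\tau,\ -\int_t^TG\,d\tau\Big)$$
on continuous curves defined for $t_1\le t\le T$, with $|Q|\le\delta$ and $|P|\le2Cg$. For some constant $C_1$ we have
$$|Q^+|\le C_1h,\qquad |P^+|\le(C+C_1h)\,g .$$
So this set of curves is preserved if $h(t_1)$ is small.

For two curves, put $\mathsf x=\sup|\Delta Q|$ and $\mathsf y=\sup|\Delta P|/g$. The bounds on the derivatives give, after enlarging $C_1$,
$$\mathsf x^+\le C_1h(t_1)(\mathsf x+\mathsf y),\qquad \mathsf y^+\le C_1\mathsf x+C_1h(t_1)\,\mathsf y. \tag{7.2}$$
If $h(t_1)$ is small, the operator is therefore a contraction for the distance $\mathsf x+\mathsf y/(4C_1)$.

The fixed point for $T=\infty$ is the required solution $Z$, with $Q=O(h)$ and $P=O(g)$. The estimate passes to Cartesian coordinates, which are sums of linear functions of $(\xi,\eta)$ and smooth functions of $(\theta,r,y)$. ∎

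The only requirements on $t_1$ are that $\inf_{t\ge t_1}\varrho$ be large and $h(t_1)$ small, in terms of the masses and the tori.

For finite $T$, the fixed point is the solution $Z_T$ with $Z_T(T)=Z^0(T)$. These solutions are equicontinuous on compact intervals. By dominated convergence, any limit point as $T\to\infty$ is a fixed point for $T=\infty$. Hence
$$Z_T\to Z\quad\text{locally uniformly on }[t_1,\infty). \tag{7.3}$$

### 7.3 Proof of item 2

Now $\varrho^{-3}=O(t^{-2})$ and $\varrho^{-4}=O(t^{-8/3})$. Solve
$$\partial_\theta\chi\,\omega=-\partial_\theta W_2(\theta,0,y,X(t),t).$$
This is possible because the right side is a sum of functions of zero mean, each depending on a single $\theta_j$, and each $\omega_j$ is Diophantine. The function $\chi$ and its derivatives in $(\theta,y)$ are $O(t^{-2})$. Since $|\dot z|\le C|z|/t$, their time derivatives are $O(t^{-3})$.

Put
$$\vartheta=(\theta-\theta_0-\omega t,\ y),\qquad u=r-\chi,\qquad \zeta=\xi-X,\qquad A=-\lim_{t\to\infty} t^2\mathsf M^{-1}\partial_\xi^2U(X(t),t).$$
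The equations of motion become
$$\dot\vartheta=F,\qquad \dot u=G,\qquad \ddot\zeta=t^{-2}A\zeta+E,$$
where
$$G=-\partial_\theta H_0-\big[\partial_\theta W(\theta,r,y,\xi,t)-\partial_\theta W_2(\theta,0,y,X,t)\big]-\partial_{(\theta,y)}\chi\,F-\partial_t\chi .$$
By (7.1), for $|\vartheta|,|u|,|\zeta|\le\delta$ and large $t$,
$$\begin{aligned}
&|F|+|\partial_{(\vartheta,\zeta)}F|+|\partial_uG|\le C(|u|+t^{-2}),\qquad |\partial_uF|\le C,\\
&|G|+|\partial_{(\vartheta,\zeta)}G|\le C(|u|^2+t^{-8/3}),\\
&|E|\le o(t^{-2})|\zeta|+Ct^{-8/3},\qquad |\partial_\zeta E|=o(t^{-2}),\qquad |\partial_{(\vartheta,u)}E|\le Ct^{-8/3}.
\end{aligned}$$

In the time $s=\log t$, the last equation reads $\zeta''-\zeta'-A\zeta=t^2E$, which has constant coefficients. Increasing $\kappa$ if necessary, we may assume that $0<\kappa<2/3$ and that no characteristic root has real part $-\kappa$. The first-order system for $e^{\kappa s}(\zeta,\zeta')$ is then hyperbolic. Its Green function gives a linear solution operator $\mathcal G$ on $[t_1,\infty)$ such that $\zeta=\mathcal GE$ satisfies
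$$\sup t^\kappa\big(|\zeta|+t|\dot\zeta|\big)\le C\sup t^{2+\kappa}|E| ,$$
with $C$ independent of $t_1$.

Consider the operator
$$(\vartheta,u,\zeta)\mapsto\Big(-\int_t^\infty F\,d\tau,\ -\int_t^\infty G\,d\tau,\ \mathcal GE\Big)$$
on continuous curves with $|\vartheta|\le\delta$, $|u|\le2Ct^{-5/3}$ and $|\zeta|\le t^{-\kappa}$. By the bounds above, it preserves this set when $t_1$ is large. Put
$$\mathsf x=\sup|\Delta\vartheta|+\sup t^\kappa|\Delta\zeta|,\qquad \mathsf y=\sup t^{5/3}|\Delta u| .$$
The same bounds give (7.2), with $h(t_1)$ replaced by a quantity that tends to $0$ as $t_1\to\infty$. So the operator is a contraction. Its fixed point satisfies
$$\vartheta=O(t^{-2/3}),\qquad r=O(t^{-5/3}),\qquad |\zeta|+t|\dot\zeta|=O(t^{-\kappa}).\qquad ∎$$

### 7.4 Proof of item 3

Each $\mathsf z\in\mathcal K\times\mathcal X$ determines a decoupled solution $Z^0$, and hence solutions $Z_T$ and $Z$. For large integers $k\le T$, the map $\Phi_{k,T}:\mathsf z\mapsto Z_T(k)$ is the flow of $H-W$ up to time $T$, followed by the flow of $H$ back to time $k$. It is therefore a volume-preserving diffeomorphism between open sets.

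Let $E_k$ be the set of $\mathsf z\in\mathcal K\times\mathcal X$ with the following two properties.

- For every integer $T\ge k$, the solution $Z_T$ exists on $[k,T]$, and the distance from any free body to any other body is at least $1/k$ there.
- $Z_T(k)$ converges as $T\to\infty$.

The sets $E_k$ are measurable, and by Section 7.2 they cover $\mathcal K\times\mathcal X$. So some $E_k$ has positive measure. For $\mathsf z\in E_k$, the limit $\Phi(\mathsf z)=\lim_T\Phi_{k,T}(\mathsf z)$ has a collision-free forward orbit. By (7.3), this orbit is $Z$.

By Egorov's theorem, the convergence is uniform on a compact set $E\subset E_k$ of positive measure. Then $\Phi(E)$ is compact, and each of its neighbourhoods contains $\Phi_{k,T}(E)$ for large $T$. Consequently
$$\operatorname{vol}\Phi(E)\ge\operatorname{vol}E>0 .\qquad ∎$$

### 7.5 Proof of Corollary 2.3

Choose $v_0>0$ with $|c(t)|\ge4v_0t$ for large $t$. In the region $|X|\le2v_0t$, the point-mass acceleration is at most $Ct^{-2}$.

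For large $t_1$, let $\mathcal X$ be the open set of data with $|X(t_1)|<v_0t_1$ and $|\dot X(t_1)|<v_0$. The corresponding solutions satisfy $|\dot X|\le v_0+C/t_1\le2v_0$ as long as they stay in that region, so they never leave it. Hence $\varrho\ge2v_0t$ and $h=O(1/t)$, and items 1 and 3 of Theorem D apply.

Finally, fix $X(t_1)$. The map $\dot X(t_1)\mapsto\dot X(\infty)$ is continuous and within $C/t_1$ of the identity. By Brouwer's theorem it has a zero. The corresponding solution satisfies $\dot X=O(1/t)$ and $X=O(\log t)$, and we apply item 1 to it. ∎
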